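\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}

\begin{document}

\title{Thin Coxeter groups and cubulated groups in arithmetic lattices of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an irreducible Coxeter group that is neither finite nor affine is a thin subgroup of some lattice in every commensurability class of lattices of $\SO(p,q)$ once $p$ and $q$ are large, and of $\SL_d(\Z)$ once $d$ is large. The same holds for all closed hyperbolic $3$-manifold groups, and for every group with a cocompact virtually special cubulation that satisfies an evident necessary condition.
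\end{abstract}

\maketitle

A subgroup of a lattice in a semisimple real algebraic group is called {\it thin} when it is Zariski-dense in the algebraic group and has infinite index in the lattice. Ballas--Long \cite{BL} obtained thin groups by bending arithmetic hyperbolic manifolds, and asked which abstract groups can be thin. Building on an argument of Agol, Douba \cite{Dou} proved that every irreducible right-angled Coxeter group of rank $n\geq 3$ is thin in some uniform arithmetic lattice of some $\mathrm{O}(p,q)$ with $p+q=n$. Audibert--Douba--Lee--Marquis \cite{ADLM} then showed that such a group has, for each $d\geq n$, a finite-index subgroup that is thin in $\SL_d(\Z)$. They also treated certain Coxeter groups that are not right-angled and certain hyperbolic $3$-manifold groups (see also \cite{Lee}). Cubulated hyperbolic groups admit Anosov representations by \cite{DFWZ}, where the question of Zariski-density is left open. These works rely on representations by reflections. By giving up reflections, we can drop right-angledness, keep the whole group, and prescribe both the signature and the commensurability class of the lattice. All Coxeter groups below have finite rank.

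\begin{theorem}\label{main}
Let $G$ be an irreducible Coxeter group that is neither finite nor affine. There are an integer $N$ and a finite-index subgroup $H\subset G$ with the following properties.
\begin{enumerate}
\item For all $p,q\geq N$ and every lattice $\Lambda\subset\SO(p,q)$, uniform or not, $G$ embeds as a thin subgroup of a lattice commensurable with $\Lambda$, and $H$ embeds as a thin subgroup of $\Lambda$ itself.
\item For all $d\geq 2N$, the group $G$ embeds as a thin subgroup of $\SL_d(\Z)$, and also of a uniform lattice in $\SL_d(\R)$.
\end{enumerate}
\end{theorem}

The method answers the question of Ballas--Long, for adjoint simple ambient groups, within several classes of groups. Call a nontrivial group {\it prime} if no two nontrivial subgroups (possibly equal) whose normalizers have finite index commute elementwise. A prime group is not virtually abelian and has no nontrivial finite normal subgroup. Special cube complexes are those of Haglund--Wise \cite{HW08}, with two-sided hyperplanes.

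\begin{theorem}\label{char}
Suppose that $G$ is a Coxeter group, or a subgroup of a right-angled Coxeter group, or that $G$ acts properly and cocompactly on a $\mathrm{CAT}(0)$ cube complex so that some finite-index subgroup acts freely with special quotient. The following are equivalent.
\begin{enumerate}
\item[(a)] $G$ embeds Zariski-densely in a connected adjoint simple real algebraic group.
\item[(b)] $G$ is prime.
\item[(c)] The conclusion of Theorem \ref{main} holds for $G$.
\end{enumerate}
\end{theorem}

A nonelementary hyperbolic group without nontrivial finite normal subgroups is prime. By Agol's theorem \cite{Ago}, it therefore satisfies (c) as soon as it is cocompactly cubulated. This covers the fundamental group of every closed hyperbolic $3$-manifold \cite{KM,BW}. Also, since right-angled Artin groups embed in right-angled Coxeter groups \cite{DJ}, a finitely generated virtually special group is virtually thin in a lattice of an adjoint simple group if and only if it is virtually prime.

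The plan is to embed $G$ in a finite extension of a right-angled Artin group so that the homology of a finite-index subgroup of $G$ distinguishes the Artin generators (Lemma \ref{artin}). We then deform a representation with finite image by letting these generators act nontrivially. The homological condition gives Zariski-density, and a positivity argument gives faithfulness.

For a finite simplicial graph $\Sigma$, let $W=W_\Sigma$ and $A_\Sigma$ be the right-angled Coxeter and Artin groups generated by the vertices of $\Sigma$, in which distinct generators commute exactly when they are {\it not} adjacent. Let $W'$ be the kernel of the parity map $W\to(\Z/2)^\Sigma$, $w\mapsto\bar w$; it is torsion-free. The Cayley graph of $W$ is the $1$-skeleton of a $\mathrm{CAT}(0)$ cube complex, the Davis complex. Its hyperplanes, or {\it walls}, are labeled by the vertices of $\Sigma$, and distinct walls with equal or adjacent labels are disjoint.

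For $w\in W$, let $\|w\|$ be the length of a shortest conjugate of $w$, and $\supp(w)$ the set of generators occurring in such a conjugate. If $\Sigma$ is connected with at least two vertices and $\supp(w)=\Sigma$, we call $w$ {\it full}. The powers of a shortest conjugate are then reduced words. So $w$ translates by $\|w\|$ along an {\it axis}, a geodesic line in the Cayley graph on which every label occurs, and for $m\neq0$ the element $w^m$ is full with $\|w^m\|=|m|\|w\|$. We call a group {\it admissible} if it embeds in some $W\rtimes Q_0$, where $Q_0$ is a finite group acting by automorphisms of $\Sigma$, so that its image contains a full element of $W$.

\begin{lemma}\label{adm}
Let $G$ be as in Theorem \ref{main}, or a prime group as in Theorem \ref{char}. Then $G$ is admissible, is not virtually cyclic, and has no nontrivial finite normal subgroup.
\end{lemma}

\begin{proof}
A prime Coxeter group is as in Theorem \ref{main}. Such a group is not virtually abelian \cite{BH}. A finite normal subgroup of it lies in a finite normal parabolic subgroup, which is trivial by irreducibility. So only admissibility needs proof.

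Suppose first that $G\subset W_\Sigma\rtimes Q_0$, with $\Sigma$ arbitrary and $G\to Q_0$ onto. Put $S=G\cap W'$ and $\Sigma_0=\bigcup_{h\in S}\supp(h)$, a $Q_0$-invariant set. The retraction $W_\Sigma\to W_{\Sigma_0}$ preserves the support of each element of $S$. Hence $G\to W_{\Sigma_0}\rtimes Q_0$ has finite kernel, and so is injective. For $h\in W'$, we have $x\in\supp(h)$ if and only if $h$ is hyperbolic on the tree dual to the walls labeled $x$. A group acting on finitely many trees, with a hyperbolic element for each, has an element that is hyperbolic on all of them \cite[Theorem~5.1]{CU}. Thus some $t\in S$ has support $\Sigma_0$, and it suffices to arrange that $\Sigma_0$ is connected.

If $G$ embeds in a right-angled Coxeter group $W_\Sigma$, choose $\Sigma$ as small as possible. Then $\Sigma_0=\Sigma$. If $\Sigma$ were disconnected, then $W_\Sigma$ would be a direct product, and by minimality $G$ would meet both factors nontrivially. This contradicts primality.

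In the two remaining cases, $G$ acts on a finite-dimensional $\mathrm{CAT}(0)$ cube complex $X$ with finitely many orbits of hyperplanes, and a finite-index normal subgroup $G_0$ acts freely with special quotient. For Coxeter groups this is the main theorem of \cite{HW10}, with $X$ the Niblo--Reeves complex \cite{NR}. Let the vertices of $\Sigma$ be the co-oriented hyperplanes of $G_0\backslash X$, two of them being adjacent unless they cross. In the cubical subdivision $X'$, label each half of an edge of $X$ by the dual hyperplane, co-oriented away from that half, and extend the labels by parallelism. By specialness, the edges at a vertex of $X'$ have distinct labels, and two of them span a square exactly when their labels commute. As in \cite{HW08}, reading labels along paths from a base vertex $o$ therefore defines an embedding $\omega$ of $X'$ onto a convex subcomplex of the Davis complex of $W_\Sigma$. It is equivariant for the embedding $g\mapsto(\omega(go),gG_0)$ of $G$ in $W_\Sigma\rtimes G/G_0$.

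Suppose that the action is cocompact, and that $\Sigma_0=\Sigma_1\sqcup\Sigma_2$ with no edge between the nonempty sets $\Sigma_i$. By convexity, the minimal displacement of $t$ is attained at a vertex $v$ of $X'$. Then $v^{-1}tv=t_1t_2$ with $1\neq t_i\in W_{\Sigma_i}\cap W'$. The vertex $vt_i^m$ lies on a geodesic from $v$ to $t^mv$, hence in $X'$. For each $i$, two of these vertices lie in one $S$-orbit, so $S$ contains a nontrivial power of $vt_iv^{-1}$. The copy of $S$ in $W_{\Sigma_1}\times W_{\Sigma_2}$ thus meets both factors nontrivially, which again contradicts primality.

Finally, let $G$ be a Coxeter group, with Tits form $B$. The hyperplanes of $X$ correspond to the pairs of roots $\pm\alpha$, and two of them cross exactly when $|B(\alpha,\beta)|<1$. We claim that the graph joining disjoint hyperplanes is connected. It has at most $\dim X$ components, so a finite-index subgroup $G_1$ preserves each. If $\alpha,\beta$ lay in different components, then $g\mapsto B(g\alpha,\beta)$ would be bounded on $G_1$. Modulo its radical, $B$ is indefinite of dimension at least $3$, and $G$ is Zariski-dense in its orthogonal group \cite{BH}. So $G_1$ acts irreducibly and unboundedly on that quotient, and no nonzero matrix coefficient is bounded. This proves the claim. It follows that $\Sigma$ is connected, since a convex subcomplex of a product is a product. It also follows that each hyperplane is disjoint from another. A power of the product of the two reflections lies in $S$ and moves a half-space of the first hyperplane strictly into itself. Hence $\Sigma_0=\Sigma$.
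\end{proof}

From now on, $G$ is any group satisfying the conclusion of Lemma \ref{adm}.

\begin{lemma}\label{elements}
The embedding $G\subset\widehat W=W\rtimes Q_0$ can be chosen so that $G\cap W'$ contains full elements $t_1,t_2$ with the following properties. No nonzero power of $t_1$ is conjugate in $\widehat W$ to a power of $t_2$. If $g\in\widehat W$ and $gt_i^mg^{-1}=t_i^{\pm m}$ for some $m\geq1$, then $g\in\langle t_i\rangle$.
\end{lemma}

\begin{proof}
Among the embeddings that show $G$ to be admissible, choose one with $|Q_0|$ minimal. The Cayley graph of $W$ with respect to $\bigcup_xW_{\Sigma\setminus x}$ is hyperbolic, and $W$ acts on it acylindrically \cite{BR}. The same then holds for $\widehat W$ after adding $Q_0$ to the generating set. Elements of $W$ that are not full are elliptic. A full element is loxodromic. Indeed, its axis crosses, at bounded intervals, a chain of disjoint walls whose labels run repeatedly along a closed walk through all the vertices of $\Sigma$, and a path missing some label crosses boundedly many of these walls.

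The subgroup $S=G\cap W'$ contains a loxodromic element and is not virtually cyclic, so it is nonelementary \cite[Theorem~1.1]{Osi}. By \cite[Lemmas~5.5 and~5.6]{Hul}, there is a unique maximal finite subgroup $K\subset\widehat W$ normalized by $S$, and $S$ contains noncommensurable loxodromic elements $t_1,t_2$ whose maximal elementary subgroups in $\widehat W$ are $\langle t_i\rangle\times K$. It remains to show that $K=1$. Note that $G$ normalizes $K$, so $G\cap K=1$.

Put $t=t_1$. Co-orient each wall toward the side containing $t^mv$ for all large $m$. This does not depend on the vertex $v$: otherwise a nonzero power of $t$ would stabilize the wall, whereas wall stabilizers contain no full element. Since $K$ commutes with $t$, it preserves these co-orientations. Being finite, $K$ stabilizes a cube, and so it fixes a vertex of that cube. After conjugating, we may assume that $K\subset Q_0$.

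The normalizer of $K$ in $\widehat W$ is now $W^K\rtimes N_{Q_0}(K)$. The fixed subgroup $W^K$ is a right-angled Coxeter group, with one generator $\prod_{x\in O}x$ for each $K$-orbit $O$ of pairwise commuting generators \cite{Muh}. Since $t\in W^K$ is full in $W$, every orbit is of this kind, the diagram of $W^K$ is the connected graph $\Sigma/K$, and $t$ is full in $W^K$. As $G$ embeds in $W^K\rtimes(N_{Q_0}(K)/K)$, minimality forces $K=1$.
\end{proof}

The next construction is a variant of the canonical completion and retraction of Haglund--Wise \cite{HW08}, in the spirit of Shepherd's imitators \cite{She}.

\begin{lemma}\label{retract}
Let $t\in W'$ be full. There are a finite-index subgroup $W_t\subset W'$ containing $t$ and a homomorphism $\phi_t:W_t\to\Z$ with $\phi_t(t)=1$ such that the following hold.
\begin{enumerate}
\item For each $x\in\Sigma$ there is a function $u:W\to\Q$ such that $u(hw)=u(w)+\phi_t(h)$ for $h\in W_t$, such that $u(wz)=u(w)$ for all generators $z\neq x$, and such that $u(wx)-u(w)$ takes finitely many values.
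\item If $h\in W_t$ is full, then $|\phi_t(h)|\,\|t\|\leq\|h\|$, with equality only if $h$ is conjugate in $W_t$ to $t^{\phi_t(h)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
After conjugating, we may assume that an axis of $t$ passes through $1$. Let $C\subset W$ be the vertex set of its convex hull. Two walls crossing the axis far enough apart are linked by a sequence of walls, crossed in order, whose consecutive labels are adjacent; so they are disjoint. It follows that $C$ lies within bounded distance of the axis, and $\langle t\rangle\backslash C$ is finite.

For $(y,\sigma)\in C\times(\Z/2)^\Sigma$ and $x\in\Sigma$, set
\[
(y,\sigma)\cdot x=\begin{cases}(yx,\sigma)&\text{if $yx\in C$ and $\sigma$ vanishes at all neighbors of $x$,}\\(y,\sigma+\bar x)&\text{otherwise.}\end{cases}
\]
Each $x$ acts as an involution. If $z\neq x$ commutes with $x$, then by convexity of $C$, applying $z$ does not change which case holds for $x$. So this is a right action of $W$, and it commutes with the left action of $\langle t\rangle$. Write $(1,0)\cdot w=(r(w),\sigma(w))$. Note that $\bar w=\overline{r(w)}+\sigma(w)$, and that $(1,0)\cdot y=(y,0)$ for $y\in C$. Let $W_t$ be the stabilizer of $\langle t\rangle\times\{0\}$, and define $\phi_t$ by $r(h)=t^{\phi_t(h)}$. Then $W_t$ has finite index, $t\in W_t\subset W'$, and $r(hw)=t^{\phi_t(h)}r(w)$ for $h\in W_t$.

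For $y\in C$, let $b_x(y)$ be the signed number of walls labeled $x$ that separate $1$ from $y$, counted positively in the direction of $t$. Then $b_x(ty)=b_x(y)+b_x(t)$, where $b_x(t)>0$ and $\sum_xb_x(t)=\|t\|$. The function $u=(b_x\circ r)/b_x(t)$ satisfies (1).

For (2), let $w$ lie on an axis of $h$, and put $y=r(w)$. Along the $\|h\|$ edges from $w$ to $hw$, the function $\sum_xb_x\circ r$ changes by $\phi_t(h)\|t\|$ in total, and by at most $1$ at each step. This gives the inequality. If equality holds, the first case in the definition of the action occurs at every step. Then $w^{-1}hw=y^{-1}t^{\phi_t(h)}y$. Moreover $\sigma(w)=0$, because every label is read and every vertex of $\Sigma$ has a neighbor. So $(1,0)\cdot wy^{-1}=(1,0)$, and $wy^{-1}\in W_t$ conjugates $t^{\phi_t(h)}$ to $h$.
\end{proof}

\begin{lemma}\label{artin}
There are a connected graph $\Delta$ on $n\geq3$ vertices, a finite group $Q$ of automorphisms of $\Delta$ acting on the vertices freely and by even permutations, and an embedding $G\subset A_\Delta\rtimes Q$ such that, for $H=G\cap A_\Delta$, the exponent sums $\ell_a:H\to\Z$ of the generators $a\in\Delta$ are pairwise linearly independent.
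\end{lemma}

\begin{proof}
Take $t_1,t_2$ from Lemma \ref{elements} and write $\phi_i=\phi_{t_i}$. Let $H$ be the largest normal subgroup of $G$ contained in $W_{t_1}\cap W_{t_2}$, let $Q=G/H$, and let $m=|Q|$. Let $L\subset\Hom(H,\Q)$ be the span of the $G$-conjugates of $\phi_1|_H$ and $\phi_2|_H$. Lemma \ref{retract}(2) gives $|\phi_1(t_2^m)\phi_2(t_1^m)|<m^2$, so $\dim L\geq2$.

Suppose that $g\in G$ acts on $L$ as a scalar, necessarily $\pm1$. Then $\phi_i(gt_i^mg^{-1})=\pm m$, which is the equality case of Lemma \ref{retract}(2). By Lemma \ref{elements}, we get $g\in W_{t_i}\langle t_i\rangle=W_{t_i}$ for $i=1,2$. The elements acting as scalars form a normal subgroup, so they lie in $H$. Thus no nontrivial element of $Q$ acts on $L$ as a scalar. Consequently, for a generic choice of classes $\psi_{x,j}\in L$, indexed by $x\in\Sigma$ and $j\in\{1,2\}$, the classes $\tau\psi_{x,j}$ with $\tau\in Q$ are pairwise linearly independent.

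The group $G$ acts on the vertex set $W$ of the Davis complex and permutes the labels. Taking linear combinations of $G$-translates of the functions in Lemma \ref{retract}(1), we find $u_{x,j}:W\to\Q$ with $u_{x,j}(hw)=u_{x,j}(w)+\psi_{x,j}(h)$ for $h\in H$, which jumps only across edges labeled $x$, and whose jumps take finitely many values. Add to it a large multiple of the $H$-invariant function $W\to\{0,1\}$ recording the parity of $x$, and clear denominators. The jumps of $u_{x,j}$ across edges labeled $x$ are now nonzero integers, and $\psi_{x,j}$ has only been rescaled.

Let $\Delta$ have vertex set $Q\times\Sigma\times\{1,2\}$, with $Q$ acting on the first factor. Give $a=(gH,x,j)$ the label $gx\in\Sigma$ and the function $u_a(w)=u_{x,j}(g^{-1}w)$, which is well defined up to a constant. Join two vertices of $\Delta$ when their labels are adjacent in $\Sigma$. Then $\Delta$ is connected, and $A_\Delta$ is a graph product of free abelian groups, one for each label. To the edge from $w$ to $wx$ assign
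\[
c(w,wx)=\prod_{a\text{ labeled }x}a^{u_a(wx)-u_a(w)}\neq1.
\]
Opposite sides of a square receive the same element, and adjacent sides receive commuting elements. So $c$ extends along paths to a map $c:W\times W\to A_\Delta$, which is $G$-equivariant, and $g\mapsto(c(1,g\cdot1),gH)$ is a homomorphism $G\to A_\Delta\rtimes Q$. It sends a reduced word for $h\in H$ to a reduced word in the graph product, and is therefore injective. Finally, $\ell_a=\tau\psi_{x,j}$ for $a=(\tau,x,j)$.
\end{proof}

We now fix $\Delta$, $Q$ and $H$, and turn to representations. Let $\Omega$ be the set of oriented edges of $\Delta$, and $\Omega_a$ the set of those that start or end at $a$. A {\it model} is a nondegenerate real quadratic space with a homomorphism $Q\to\SO(V)$ and a $Q$-invariant orthogonal decomposition
\[
V=V'\perp R,\qquad V'=\R^\Omega\otimes F=\mathop{\perp}_{e\in\Omega}F_e,
\]
subject to two conditions. First, $Q$ acts on $V'$ by permuting the copies $F_e$ of a space $F$, which is indefinite and of even dimension at least $\max\{6,\dim R\}$. Second, $R$ is spanned by nondegenerate subspaces $R_a$, $a\in\Delta$, such that $\tau R_a=R_{\tau a}$ for $\tau\in Q$, and $R_a\perp R_b$ for distinct nonadjacent $a,b$. The summand $R$ is what will let us reach every dimension and every arithmetic form.

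Set $E_a=R_a\perp\mathop{\perp}_{e\in\Omega_a}F_e$. Let $\bG$ stand for either $\SO$ or $\SL$, with Lie algebra $\fg$, and let $\bG(E_a)\subset\bG(V)$ act trivially on $E_a^\perp$. Let $P$ be the variety of tuples $g=(g_a)$ with $g_a\in\bG(E_a)$ and $g_{\tau a}=\tau g_a\tau^{-1}$. As $Q$ acts freely, $P$ is the product of the groups $\bG(E_a)$ over orbit representatives, and is irreducible. Since $E_a\perp E_b$ for distinct nonadjacent $a,b$, each $g\in P$ defines a representation $\rho_g:A_\Delta\rtimes Q\to\bG(V)$ extending that of $Q$, with $\rho_g(a)=g_a$.

\begin{lemma}\label{dense}
The Zariski-open set $\mathcal U$ of all $g\in P$ for which $\mathrm{Ad}\,\rho_g(H)$ spans $\mathrm{End}(\fg(V))$ is nonempty.
\end{lemma}

\begin{proof}
We work over $\mathbb C$. Let $\mathcal L\subset\mathbb C^\Delta$ be the span of the vectors $\ell(h)=(\ell_a(h))_a$, $h\in H$. The coordinates $\ell_a$ are pairwise independent on $\mathcal L$. It suffices to find an equivariant tuple $X_a\in\fg(E_a)$ such that the elements $\sum_a\ell_aX_a$, $\ell\in\mathcal L$, generate $\fg(V)$. Indeed, for $g_a=\exp(\epsilon X_a)$ the operator $(\mathrm{Ad}\,\rho_g(h)-1)/\epsilon$ tends to $\mathrm{ad}\sum_a\ell_a(h)X_a$ as $\epsilon\to0$. By Burnside's theorem, $g\in\mathcal U$ for small $\epsilon\neq0$. Suppose that there is no such tuple.

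Choose $Y_{a,e}\in\fg(F_e)$ equivariantly for all pairs $(a,e)$ with $e\in\Omega_a$. For $e=(a,b)$ put $Y_e(\ell)=\ell_aY_{a,e}+\ell_bY_{b,e}$, and let $Y(\ell)=\sum_eY_e(\ell)$. A generic choice has the following properties.
\begin{enumerate}
\item[(i)] For $e=(a,b)$, the elements $Y_{a,e},Y_{b,e}$ are invertible on $F_e$ and generate $\fg(F_e)$.
\item[(ii)] The quadratic forms $\tr\,Y_e(\ell)^2$ on $\mathcal L$ are pairwise distinct.
\item[(iii)] If $e,e'$ have exactly one common endpoint $a$, there is $\ell\in\mathcal L$ with $\ell_a=0$ such that $Y_e(\ell)$ on $F_e$ and $Y_{e'}(\ell)$ on $F_{e'}$ have no common eigenvalue.
\end{enumerate}
These are finitely many Zariski-open conditions, so it is enough to satisfy each separately. For (i), recall that a simple Lie algebra has two generators and that $\dim F$ is even. To distinguish $e=(a,b)$ from the other edges in (ii), use a choice supported on the orbit of $(a,e)$. The form is then a fixed nonzero multiple of $\ell_{\tau a}^2$ for the edge $\tau e$, and is zero for all other edges. In (iii), let $b,c$ be the other endpoints of $e,e'$. An element of $Q$ taking $(b,e)$ to $(c,e')$ would fix $a$, so there is none. We may thus take $Y_{b,e}$ invertible, $Y_{c,e'}=0$, and $\ell_b\neq0$.

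Let $\fs$ be the Lie algebra generated by $Y(\mathcal L)$. By (i), it surjects onto each simple algebra $\fg(F_e)$. By (ii), the kernels are distinct, since isomorphisms preserve Killing forms. Hence $\fs=\bigoplus_e\fg(F_e)$.

Next choose skew-adjoint $Z_a\in\fg(E_a)$ equivariantly as follows. For distinct $e,e'\in\Omega_a$, the block $F_{e'}\to F_e$ of $Z_a$ is nonzero. The block $R_a\to F_e$ is injective if $e$ starts at $a$, and zero if $e$ ends at $a$. Put $Z(\ell)=\sum_a\ell_aZ_a$. By assumption, $(Y+\epsilon Z)(\mathcal L)$ generates a proper subalgebra for every $\epsilon$. Along some sequence of nonzero $\epsilon\to0$, these subalgebras converge in a Grassmannian to a proper subalgebra $\fk$.

Extend $Y+\epsilon Z$ to a homomorphism $\pi+\epsilon\delta+O(\epsilon^2)$ from the free Lie algebra on $\mathcal L$ to $\fg(V)$. Then $\fk$ contains both the image $\fs$ of $\pi$ and $\delta(\ker\pi)$. So $\delta$ induces a cocycle $\fs\to\fg(V)/\fk$, which is a coboundary by Whitehead's lemma. That is, for some $\Theta\in\fg(V)$,
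\begin{equation}\label{cob}
Z(\ell)-[Y(\ell),\Theta]\in\fk\qquad\text{for all }\ell\in\mathcal L.
\end{equation}

The blocks $\Hom(F_{e'},F_e)$ for $e\neq e'$, and the blocks $\Hom(R,F_e)$, are isotypic components of the $\fs$-module $\fg(V)$, and the former are irreducible. (For $\bG=\SO$, each block is understood together with its negative adjoint.) Let $e,e',a$ be as in (iii). If $\fk$ does not contain $\Hom(F_{e'},F_e)$, then it projects trivially to that block, and \eqref{cob} gives
\[
\ell_a(Z_a)_{ee'}=Y_e(\ell)\Theta_{ee'}-\Theta_{ee'}Y_{e'}(\ell)\qquad\text{for all }\ell\in\mathcal L.
\]
By (iii) we get $\Theta_{ee'}=0$, and hence $(Z_a)_{ee'}=0$, which is false. Since $\Delta$ is connected and $n\geq3$, the pairs in (iii) link all of $\Omega$. We conclude that $\fk\supset\fg(V')$.

It follows that $\fk\cap\Hom(R,V')$ consists of all maps vanishing on a certain subspace of $R$. Let $z$ lie in that subspace, and let $e=(a,b)$. Applying \eqref{cob} to $z$ and taking components in $F_e$, we obtain
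\[
\ell_a(Z_az)_e=(\ell_aY_{a,e}+\ell_bY_{b,e})(\Theta z)_e\qquad\text{for all }\ell\in\mathcal L.
\]
As $\ell_a,\ell_b$ are independent and $Y_{b,e}$ is invertible, we have $(\Theta z)_e=0$. So $(Z_az)_e=0$, which means that $z\perp R_a$. This holds for every $a$, so $z=0$ and $\fk\supset\Hom(R,V')$. For $\bG=\SL$, the same argument applied to negative adjoints gives $\fk\supset\Hom(V',R)$. These blocks and $\fg(V')$ generate $\fg(V)$, contradicting the properness of $\fk$.
\end{proof}

Generating right-angled Artin groups by large elements is a familiar idea; see \cite{Wan,Kob}. We need a version that tolerates perturbation of the generators. Choose orthogonal $\mu,\nu\in F$ with $\langle\mu,\mu\rangle=1$ and $\langle\nu,\nu\rangle=-1$. For a letter $s=a^{\pm1}$, write $\hat s=a$ and set
\[
v_s=\sum_{e\in\Omega_a}\nu_e\pm\sqrt2\sum_{e\text{ starts at }a}\mu_e\in E_a,\qquad
\xi_s=\frac{\langle\,\cdot\,,v_{s^{-1}}\rangle}{\langle v_s,v_{s^{-1}}\rangle},\qquad z_0=\sum_{e\in\Omega}\nu_e.
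\]
The vectors $v_s$ are isotropic. We have $\xi_s(v_s)=1$, $\xi_s(v_{s^{-1}})=0$ and $\xi_s(z_0)=1/2$. If $\hat r$ is adjacent to $\hat s$, then $\xi_s(v_r)=1/(2\deg\hat s)\geq\kappa:=1/(2n)$. Fix a $Q$-invariant norm $|\cdot|$ on $V$.

\begin{lemma}\label{pingpong}
There is $\eta>0$ with the following property. If $g\in P$ is real, and for each letter $s$ there is $\lambda_s\geq1/\eta$ with $|\lambda_s^{-1}(\rho_g(s)-1)-v_s\otimes\xi_s|\leq\eta$, then $\rho_g$ is injective on $A_\Delta$.
\end{lemma}

\begin{proof}
Choose $0<\theta\leq1$ and $M$ so that $\theta|\xi_s|\leq\kappa/4$ and $M\geq\max\{|z_0|,|v_s|+1\}$ for all $s$. Let $\eta<\min\{\kappa^2/8,\ \kappa\theta/(4M)\}$. Given a nonempty reduced word $s_m\cdots s_1$, put
\[
z_j=\rho_g(s_j)z_{j-1},\qquad y_j=z_j-z_{j-1}\in E_{\hat s_j},\qquad c_j=\lambda_{s_j}\xi_{s_j}(z_{j-1}).
\]
Let $I_j$ be the set of $i<j$ such that $\hat s_i$ is equal or adjacent to $\hat s_j$, and let $T_j=1+\sum_{i\in I_j}c_i$. We show by induction that
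\begin{equation}\label{ind}
\xi_{s_j}(z_{j-1})\geq\kappa T_j/4,\qquad c_j\geq T_j,\qquad|y_j-c_jv_{s_j}|\leq\theta c_j.
\end{equation}

The vector $z=z_0+\sum_{i\in I_j}y_i$ differs from $z_{j-1}$ by a vector orthogonal to $E_{\hat s_j}$, and $|z|\leq MT_j$. Call $i\in I_j$ {\it bad} if $s_i=s_j^{-1}$. If there are bad indices, then since the word is reduced, there is an index $k$ between the last of them and $j$ with $\hat s_k$ adjacent to $\hat s_j$. All bad indices lie in $I_k$, so the sum of their $c_i$ is at most $T_k\leq c_k$. Bad indices therefore contribute at most half of $T_j$, and
\[
\xi_{s_j}(z_{j-1})=\xi_{s_j}(z)\geq\kappa T_j/2-\theta|\xi_{s_j}|T_j\geq\kappa T_j/4.
\]
Thus $c_j\geq\kappa T_j/(4\eta)\geq T_j$. Since $y_j=(\rho_g(s_j)-1)z$, we also have $|y_j-c_jv_{s_j}|\leq\lambda_{s_j}\eta MT_j\leq\theta c_j$. This proves \eqref{ind}.

The word remains reduced when extended by $s_{m+1}=s_m$. So \eqref{ind} gives $\xi_{s_m}(z_m)\geq\kappa c_m/4\geq\kappa^2/(16\eta)>1/2$, and hence $z_m\neq z_0$.
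\end{proof}

\begin{lemma}\label{integral}
Let $\Gamma\subset\bG(V)$ be a subgroup normalized by $Q$ that meets each $\bG(E_a)$ in a lattice. Then there is $g\in P$, with all $g_a\in\Gamma$, such that $\rho_g$ is injective on $G$ and $\rho_g(H)$ is Zariski-dense in $\bG(V)$.
\end{lemma}

\begin{proof}
We make choices for orbit representatives $a$ and extend them equivariantly. Let $\beta_a\in\SO(E_a)$ multiply $v_{a^{\pm1}}$ by $2^{\pm1}$ and fix the orthogonal complement of these two vectors. By Poincar\'e recurrence, $\Gamma\cap\bG(E_a)$ contains elements $\gamma_a=o\beta_a^jo'$ with $j$ arbitrarily large and $o,o'\in\bG(E_a)$ arbitrarily close to $1$. We may thus arrange that for $s=a^{\pm1}$, the element $\gamma_a^{\pm1}$ has a simple dominant eigenvalue $\alpha_s>1$, whose spectral projection $\Pi_s$ satisfies $|\Pi_s-v_s\otimes\xi_s|<\eta$.

The squaring map of the group $P$ is dominant. By Lemma \ref{dense} and Borel density, there is $\delta\in P$ with entries in $\Gamma$ such that $\delta^2\in\mathcal U$ and $\tr(\delta_a^{\pm1}\Pi_{a^{\pm1}})\neq0$ for all $a$. Put $g(k)=(\gamma^k\delta\gamma^k)^2\in P$. For each $k_0$, the Zariski-closure of the semigroup $\{\gamma^k:k\geq k_0\}$ is a group, and so contains $1$. Hence $g(k)\in\mathcal U$ for infinitely many $k$. On the other hand, for $s=a^{\pm1}$ and $\lambda_s=\alpha_s^{4k}\,\tr(\delta_a^{\pm1}\Pi_s)^2$, we have $\lambda_s\to+\infty$ and $\lambda_s^{-1}(g(k)_a^{\pm1}-1)\to\Pi_s$ as $k\to\infty$.

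By Lemma \ref{pingpong}, some $g=g(k)$ lies in $\mathcal U$ and has $\rho_g$ injective on $A_\Delta$. The kernel of $\rho_g|_G$ is then finite, hence trivial. The Lie algebra of the Zariski-closure of the infinite group $\rho_g(H)$ is nonzero and invariant under $\mathrm{Ad}\,\rho_g(H)$, so it is all of $\fg(V)$.
\end{proof}

It remains to fit a model into a given arithmetic form. Let $k\subset\R$ be a totally real number field, and let $D$ be either $k$ or a quaternion division algebra over $k$ that splits at all real places. We consider nondegenerate quadratic spaces if $D=k$, and nondegenerate skew-Hermitian $D$-spaces otherwise. Such a space $\mathsf V$ determines a real quadratic space at each real place. In the quaternionic case this uses a fixed Morita equivalence, which doubles dimensions. The construction respects isometries, orthogonal sums, and tensor products with rational quadratic spaces. We call $\mathsf V$ a {\it $D$-form} if these real spaces are positive-definite at all places but the given one. We write $\mathsf V_\R$ for the space at the given place, and call its signature the signature of $\mathsf V$.

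We use two standard facts. First, let $p,q\geq5$. By Margulis arithmeticity and the classification of classical groups \cite[Section~18.5]{Mor}, for every lattice $\Lambda\subset\SO(p,q)$ there are $k$, $D$, a $D$-form $\mathsf V$ of signature $(p,q)$, and an identification $\SO(p,q)=\SO(\mathsf V_\R)$, under which $\Lambda$ is commensurable with the stabilizer of any $\mathcal O_k$-lattice of $\mathsf V$ in the special isometry group of $\mathsf V$.

Second, a space of dimension at least $5$ over $D$ is isotropic if it is isotropic at all real places. This is due to Hasse--Minkowski for $D=k$ and to Kneser otherwise; see \cite[Chapters~6 and~10]{Sch}. Splitting off one line at a time, we deduce the following.
\begin{itemize}
\item[$(*)$] A $D$-form $\mathsf V'$ of signature $(p',q')$ is an orthogonal summand of a $D$-form $\mathsf V$ of signature $(p,q)$ whenever $p'\leq p$, $q'\leq q$ and $\dim_D\mathsf V\geq\dim_D\mathsf V'+4$.
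\end{itemize}

\begin{lemma}\label{forms}
There is $N\geq5$, depending only on $\Delta$, such that for every $D$-form $\mathsf V$ of signature $(p,q)$ with $p,q\geq N$, the space $\mathsf V_\R$ is a model in which the action of $Q$ and the subspaces $E_a$ come from isometries and $D$-subspaces of $\mathsf V$.
\end{lemma}

\begin{proof}
Write $j\mathsf V$ for the orthogonal sum of $j$ copies of $\mathsf V$, and put $m=2n|\Omega|$. By weak approximation, there are one-dimensional $D$-forms that are positive-definite at the given place, and others that are negative-definite there. By $(*)$, we can split off $m$ copies of such a form as long as the corresponding entry of the signature is at least $2m+8$. Thus $\mathsf V\cong m\mathsf V_1\perp\mathsf V_0$, where both entries of the signature of $\mathsf V_0$ are less than $2m+8$. For large $N$, another use of $(*)$ gives $\mathsf V_1\cong\mathsf V_2\perp n^3\mathsf V_0$. Hence
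\[
\mathsf V\cong(\Q^\Omega\otimes\mathsf F)\perp\mathsf R,\qquad\mathsf F=2n\mathsf V_2,\qquad\mathsf R=(mn^3+1)\mathsf V_0.
\]
The dimension of $\mathsf R$ is bounded in terms of $\Delta$. So $F=\mathsf F_\R$ is as required once $N$ is large.

Let $U$ be the quotient of $\Q^\Delta$ by the constants, with the positive-definite $Q$-invariant form $\sum(z_a-z_b)^2$, summed over the edges of $\Delta$. The images $\bar e_a$ of the basis vectors $e_a$ span $U$, and $\bar e_a\perp\bar e_b$ for distinct nonadjacent $a,b$. Diagonalizing $U$ shows that $U^{\otimes2}\cong(n-1)\langle1\rangle\perp2B$, and hence that $U^{\otimes4}\cong(n-1)^2\langle1\rangle\perp4B'$, for some positive-definite rational forms $B,B'$. By the four-square theorem and multiplicativity of the quaternion norm, $4\langle c\rangle\cong4\langle1\rangle$ for every positive $c\in\Q$. Therefore $U^{\otimes4}\cong(n-1)^4\langle1\rangle$. Since $mn^3+1=(n-1)^4+nj$ for an integer $j\geq0$, we obtain
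\[
\mathsf R\cong\bigl(U\otimes(U^{\otimes3}\otimes\mathsf V_0)\bigr)\perp\bigl(\Q^\Delta\otimes j\mathsf V_0\bigr).
\]
Let $Q$ act on the first tensor factor of each summand, and put
\[
\mathsf R_a=\bigl(\bar e_a\otimes U^{\otimes3}\otimes\mathsf V_0\bigr)\perp\bigl(e_a\otimes j\mathsf V_0\bigr).
\]
These subspaces have the required properties. Finally, $Q$ acts on $\mathsf V_\R$ with determinant $1$, because it permutes $\Delta$ evenly and $\dim F$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use only the conclusion of Lemma \ref{adm}. Take $H$ from Lemma \ref{artin} and $N$ from Lemma \ref{forms}. All the lattices in the statement have property (T), whereas $H$ surjects onto $\Z$. So any copy of $G$ or $H$ in one of them has infinite index, and it suffices to find Zariski-dense copies.

For (1), let $\mathsf V$ be a $D$-form associated to $\Lambda$, and apply Lemma \ref{forms}. Let $\Lambda'\subset\SO(\mathsf V_\R)$ be the stabilizer of a $Q$-invariant $\mathcal O_k$-lattice in the special isometry group of $\mathsf V$. Then $\Lambda'$ contains $Q$ and is commensurable with $\Lambda$. Let $\Gamma\subset\Lambda\cap\Lambda'$ be a finite-index normal subgroup of $\Lambda'$. By the Borel--Harish-Chandra theorem and definiteness at the other places, $\Gamma$ meets each $\SO(E_a)$ in a lattice. Lemma \ref{integral} gives a faithful Zariski-dense representation of $G$ with $\rho_g(G)\subset\Lambda'$ and $\rho_g(H)\subset\Gamma\subset\Lambda$.

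For (2), apply Lemma \ref{forms} to a rational quadratic space $\mathsf V$ of signature $(N,d-N)$. The stabilizer $\Gamma\subset\SL(\mathsf V)$ of a $Q$-invariant $\Z$-lattice is a copy of $\SL_d(\Z)$ that contains $Q$, and Lemma \ref{integral} applies with $\bG=\SL$. For a uniform lattice, take instead $k=\Q(\sqrt2)$ and $\mathsf V=N\langle1\rangle\perp(d-N)\langle-\sqrt2\rangle$. Extend the form to a Hermitian form over $k'=k(\sqrt[4]2)$. Its special unitary group is $\SL(\mathsf V_\R)$ at the given place of $k$ and is compact at the other, and the subgroups $\SL(E_a)$ are defined over $k$. The stabilizer of a $Q$-invariant $\mathcal O_{k'}$-lattice is thus a uniform lattice containing $Q$, to which Lemma \ref{integral} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Lemma \ref{adm} and the preceding proof show that (b) implies (c). Taking $p+q$ odd shows that (c) implies (a). Assume (a). A nontrivial subgroup of $G$ whose normalizer has finite index has normal Zariski-closure, and is therefore Zariski-dense. Two such subgroups cannot commute, so (b) holds.
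\end{proof}

\begin{remark}
If $G$ is a Coxeter group and $p+q$ is odd, multiplying $\rho_g$ by the sign character makes $G$ a thin subgroup of the lattice $\Lambda'\times\{\pm1\}$ in the full group $\mathrm O(p,q)$, as in \cite{Dou}. We have no useful estimate for $N$, and in the right-angled case we do not recover the small dimensions of \cite{Dou,ADLM}. Lemma \ref{pingpong} depends on positivity of the numbers $\xi_s(v_r)$, and we do not know whether Theorem \ref{main} has a symplectic or unitary analogue.
\end{remark}

\begin{example}
We close with examples that explain the shape of Theorem \ref{main}. Passing to a commensurable lattice in (1) is unavoidable, since $\Lambda$ may be torsion-free. The constant $N$ must depend on $G$, since a uniform lattice in $\SO(p,q)$ contains $\Z^r$ only if $r\leq\min\{p,q\}$. Outside the right-angled case one cannot ask that $p+q$ be the rank of $G$: if $G$ is the reflection group of a compact hyperbolic triangle, then every discrete copy of $G$ in $\mathrm O(2,1)$ is a lattice.

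Finally, (2) does not extend to all commensurability classes. For an odd prime $d$, the norm-one units of an order in a central division algebra of degree $d$ over $\Q$ form a lattice in $\SL_d(\R)$ in which nontrivial elements have abelian centralizers. No lattice commensurable with it contains the product of $\Z$ and a nonabelian free group. The right-angled Coxeter group whose diagram is a path on six vertices does contain such a product.
\end{example}

\end{document}
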